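\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\newcommand{\FPid}{\operatorname{FP-id}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\W}{\class{W}}
\newcommand{\lperp}[1]{{}^{\perp}#1}
\newcommand{\Mod}{\textnormal{Mod-}R}

\begin{document}

\title[Ding-Chen rings and Baer's criterion]{Model structures over Ding-Chen rings from Baer's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that the modules over a Ding-Chen ring carry an injective, a projective and a flat model structure, whose trivial objects are the modules of finite flat dimension. We give a short proof in which all three come from one construction. Every set of trivial modules determines a cofibrantly generated abelian model structure. The empty set gives the projective one, and a set cogenerating the flat cotorsion pair gives the flat one. By Baer's criterion, the injective one is given by a single module, an approximation of the direct sum of the cyclic modules. This removes the purity and cardinality arguments for the modules of finite flat dimension and for the Gorenstein flat modules.
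\end{abstract}

\maketitle

\section{Introduction}

Over a Gorenstein ring in the sense of Iwanaga~\cite{iwanaga}, the stable module category is the homotopy category of an injective and a projective model structure, due to Hovey~\cite{hovey}, and of a flat one, due to Gillespie and Hovey~\cite{gillespie-hovey}. Ding and Chen~\cite{DC93,DC96} studied the coherent counterparts of these rings, in which self injective dimension gives way to self FP-injective dimension. Gillespie named them Ding-Chen rings, and the main results of~\cite{G10} extend all three model structures to them. The class $\W$ of trivial objects consists of the modules of finite flat dimension. The Ding injective modules are the fibrant objects of the first structure. The Ding projective and the Gorenstein flat modules are the cofibrant objects of the second and the third.

Our purpose is to give a simpler proof of these results, which are Theorems~\ref{thm-main} and~\ref{thm-flat} below. The proof in~\cite{G10} needs three complete cotorsion pairs in addition to the flat one, and it obtains them separately. The pair $(\lperp{\W},\W)$, taken from~\cite{MD05}, is the easy one. The pair $(\W,\W^\perp)$ is taken from Mao and Ding~\cite{MD07}. The standard way to prove it complete is to filter each module in $\W$ by pure submodules with layers of bounded cardinality; see~\cite{HJ} for a general form of this method. The Gorenstein flat pair requires another such filtration, along with the characterizations of Gorenstein flat modules in~\cite{DC96}. The model structures have since been constructed over much more general rings~\cite{BGH,G17flat,SS,GI}, but with more machinery.

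The idea here is that the easy pair already produces the injective one. A splitting argument shows that each set $\class{X}\subseteq\W$ gives a model structure with trivial objects $\W$ and fibrant objects $\class{X}^\perp$. To make every module cofibrant, we need $\W\cap\class{X}^\perp$ to be the class of injective modules. Baer's criterion suggests taking the cyclic modules for $\class{X}$, but these need not be trivial. So we use the easy pair to write
$$0\to\textstyle\bigoplus_{I} R/I\to X\to G\to 0,\qquad X\in\W,\quad G\in\lperp{\W},$$
where $I$ runs through the right ideals. The functors $\Ext^i_R(G,-)$, $i\geq1$, vanish on $\W$, so $X$ still tests trivial modules for injectivity. The set $\{X\}$ therefore gives the injective model structure. The empty set gives the projective one, and a suitable set of flat modules gives the flat one. The completeness of $(\W,\W^\perp)$ and of the Gorenstein flat pair comes out as a consequence.

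Beyond textbook homological algebra, we use the Eklof--Trlifaj theorem and Hovey's correspondence. For the flat structure alone we also use that the flat cotorsion pair is cogenerated by a set, as does~\cite{G10}. These three results hold over every ring. Everything we need about Ding-Chen rings is proved here, including the theorem of Ding and Chen that describes $\W$.

The closest earlier work is Gillespie's recent paper~\cite[Section~3]{G26}, which merges a projective model structure with a given complete cotorsion pair whose left class is trivial. Our Proposition~\ref{prop-sets} is essentially the case of that construction in which both pairs are cogenerated by sets, and it uses the same splitting argument. In~\cite{G26} the injective model structure is taken as known. Our contribution is to obtain it from this construction by means of Lemma~\ref{lem-baer}, a step we have not seen elsewhere. It is similar in spirit to the way Auslander and Reiten~\cite{AR} recover a resolving subcategory from the approximations of the simple modules. The dimension shifting and splicing that identify the Ding injective and Ding projective modules are standard, and follow~\cite{G10}.

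Section~\ref{sec-prelim} states the three quoted results and proves the splicing lemma. Section~\ref{sec-ding} recalls the Ding modules, and Section~\ref{sec-models} constructs the model structures.

\section{Preliminaries}\label{sec-prelim}

Rings are associative with identity, and modules are right modules unless we say otherwise. We write $\fd M$ for the flat dimension of $M$ and $M^+$ for its character module $\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$. A \emph{syzygy} $\Omega M$ is the kernel of an epimorphism from a projective module onto $M$. A \emph{cosyzygy} $\Sigma N$ is the cokernel of an embedding of $N$ in an injective module. Thus
$$\Ext^i_R(\Omega M,N)\cong\Ext^{i+1}_R(M,N)\cong\Ext^i_R(M,\Sigma N)\qquad(i\geq1).$$

For a class $\class{X}$ of modules, $\class{X}^\perp$ and $\lperp{\class{X}}$ denote its right and left orthogonals with respect to $\Ext^1_R$. A \emph{cotorsion pair} $(\class{A},\class{B})$ satisfies $\class{B}=\class{A}^\perp$ and $\class{A}=\lperp{\class{B}}$. Both classes are then closed under extensions and summands, $\class{A}$ contains the projectives, and $\class{B}$ contains the injectives. The pair is \emph{cogenerated by a set} if $\class{B}=\class{X}^\perp$ for some set $\class{X}$. It is \emph{complete} if every module $M$ fits into exact sequences
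$$0\to B\to A\to M\to0\qquad\text{and}\qquad 0\to M\to B'\to A'\to0$$
with $A,A'\in\class{A}$ and $B,B'\in\class{B}$.

A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. A \emph{Hovey triple} $(\class{Q},\W,\class{R})$ consists of a thick class $\W$ and classes $\class{Q},\class{R}$ for which $(\class{Q}\cap\W,\class{R})$ and $(\class{Q},\W\cap\class{R})$ are complete cotorsion pairs.

The following results are valid for any ring $R$.

\begin{theorem}[Eklof and Trlifaj {\cite[Theorem~10]{ET}}]\label{thm-ET}
For every set $\class{X}$ of modules, $(\lperp{(\class{X}^\perp)},\class{X}^\perp)$ is a complete cotorsion pair.
\end{theorem}

\begin{theorem}[Hovey {\cite[Theorem~2.2, Lemma~5.8 and Section~6]{hovey}}]\label{thm-hovey}
Let $(\class{Q},\W,\class{R})$ be a Hovey triple whose two cotorsion pairs are cogenerated by sets. There is a unique abelian model structure on $\Mod$ with cofibrant objects $\class{Q}$, trivial objects $\W$ and fibrant objects $\class{R}$, and it is cofibrantly generated. Its cofibrations are the monomorphisms with cokernel in $\class{Q}$, and its fibrations are the epimorphisms with kernel in $\class{R}$. Its weak equivalences are the maps that factor as a monomorphism with cokernel in $\W$ followed by an epimorphism with kernel in $\W$.
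\end{theorem}

\begin{theorem}[Bican, El Bashir and Enochs \cite{BEE}]\label{thm-BEE}
Let $\class{F}$ be the class of flat modules and $\class{C}=\class{F}^\perp$ the class of cotorsion modules. Then $(\class{F},\class{C})$ is a cotorsion pair cogenerated by a set.
\end{theorem}

One lemma will supply all the complexes that we need.

\begin{lemma}\label{lem-splice}
Let $(\class{Q},\W,\class{R})$ be a Hovey triple.
\begin{enumerate}
\item If $\class{R}$ is closed under cosyzygies, then each $M\in\class{Q}$ is a cycle module of an exact complex $Y$ with components in $\class{Q}\cap\W$, such that $\Hom_R(Y,V)$ is exact for all $V\in\W\cap\class{R}$.
\item If $\class{Q}$ is closed under syzygies, then each $N\in\class{R}$ is a cycle module of an exact complex $Y$ with components in $\W\cap\class{R}$, such that $\Hom_R(V,Y)$ is exact for all $V\in\class{Q}\cap\W$.
\end{enumerate}
\end{lemma}

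\begin{proof}
We prove (1), as (2) is dual. Since $\W$ is thick and contains the injectives, $\W\cap\class{R}$ is closed under cosyzygies. So $\Ext^1_R(\Omega M,V)\cong\Ext^1_R(M,\Sigma V)=0$ for $V\in\W\cap\class{R}$, which gives $\Omega M\in\class{Q}$. Completeness gives $0\to M\to W\to M'\to0$ with $W\in\W$ and $M'\in\class{Q}$, and $W\in\class{Q}$ by closure under extensions. Iterate this step to the right, and splice with a projective resolution of $M$. The resulting exact complex has components in $\class{Q}\cap\W$ and cycles in $\class{Q}$. As $\Ext^1_R(-,V)$ vanishes on all the cycles, $\Hom_R(-,V)$ keeps it exact.
\end{proof}

\section{Ding modules}\label{sec-ding}

In this section $R$ is left and right coherent. Every finitely presented module $F$ then has a resolution by finitely generated projectives, and we always take the syzygies of $F$ from such a resolution.

\begin{definition}[\cite{stenstrom}]
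The \emph{FP-injective dimension} $\FPid N$ is the infimum of the integers $d\geq0$ such that $\Ext^{d+1}_R(F,N)=0$ for every finitely presented $F$. A module is \emph{FP-injective} when this dimension is $0$.
\end{definition}

The syzygies of $F$ are finitely presented, so $\FPid N\leq d$ implies $\Ext^i_R(F,N)=0$ for all $i>d$. The next lemma is classical; see~\cite{fieldhouse}.

\begin{lemma}\label{lem-dual}
For a right or left module $M$ we have $\fd M=\FPid M^+$ and $\FPid M=\fd M^+$.
\end{lemma}

\begin{proof}
Say $M$ is a right module. For $F$ finitely presented on the appropriate side,
$$\Tor^R_i(M,F)^+\cong\Ext^i_R(F,M^+)\qquad\text{and}\qquad\Ext^i_R(F,M)^+\cong\Tor^R_i(F,M^+).$$
The first isomorphism comes from adjunction. The second holds because $\Hom_R(P,M)^+\cong P\otimes_RM^+$ for finitely generated projective $P$. Finally, flat dimension can be tested on finitely presented modules, since $\Tor$ commutes with direct limits.
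\end{proof}

\subsection{Ding injectives}

These modules were introduced in~\cite{DM08} under a different name.

\begin{definition}
A module is \emph{Ding injective} if it is a cycle module of an exact complex $Y$ of injectives such that $\Hom_R(E,Y)$ is exact for every FP-injective $E$.
\end{definition}

\begin{lemma}\label{lem-DI}
If $N$ is Ding injective and $\FPid W<\infty$, then $\Ext^i_R(W,N)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
For FP-injective $W$, compute $\Ext$ with the injective coresolution of $N$ contained in $Y$. In general, induct on $\FPid W$, applying $\Hom_R(-,N)$ to $0\to W\to E\to\Sigma W\to0$ with $E$ injective.
\end{proof}

\subsection{Ding projectives}

These come from~\cite{DLM}, again under a different name.

\begin{definition}
A module is \emph{Ding projective} if it is a cycle module of an exact complex $Y$ of projectives such that $\Hom_R(Y,F)$ is exact for every flat $F$.
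\end{definition}

\begin{lemma}\label{lem-DP}
If $M$ is Ding projective and $\fd W<\infty$, then $\Ext^i_R(M,W)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
For flat $W$, compute $\Ext$ with the projective resolution of $M$ contained in $Y$. In general, induct on $\fd W$, applying $\Hom_R(M,-)$ to $0\to\Omega W\to P\to W\to0$ with $P$ projective.
\end{proof}

\subsection{Ding flats}

\begin{definition}
A module is \emph{Ding flat} (respectively, \emph{Gorenstein flat}) if it is a cycle module of an exact complex $Y$ of flat modules such that $Y\otimes_RE$ is exact for every FP-injective (respectively, injective) left module $E$.
\end{definition}

Clearly Ding flat modules are Gorenstein flat. The converse is known~\cite{DM08}, but we will not need to quote it.

\section{Model structures on modules over a Ding-Chen ring}\label{sec-models}

\begin{definition}
A \emph{Ding-Chen ring} is a left and right coherent ring $R$ for which $\FPid R_R$ and $\FPid{}_RR$ are finite.
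\end{definition}

From now on $R$ is a Ding-Chen ring, and $n$ is an integer bounding both of these dimensions. The definition is left-right symmetric, so everything below also holds for left modules.

\begin{theorem}[Ding and Chen \cite{DC93}]\label{thm-DC}
The following conditions on a module $M$ are equivalent:
$$\textnormal{(1) }\fd M<\infty,\quad\textnormal{(2) }\fd M\leq n,\quad\textnormal{(3) }\FPid M<\infty,\quad\textnormal{(4) }\FPid M\leq n.$$
\end{theorem}

\begin{proof}
Let $F$ be finitely presented. If $M$ is flat, resolving $F$ by finitely generated projectives gives
$$\Ext^{n+1}_R(F,M)\cong M\otimes_R\Ext^{n+1}_R(F,R)=0.$$
For $P\to M$ an epimorphism from a projective with kernel $\Omega M$, the sequence
$$\Ext^{n+1}_R(F,P)\to\Ext^{n+1}_R(F,M)\to\Ext^{n+2}_R(F,\Omega M)$$
is exact. So (1) implies (4), by induction on $\fd M$, and the same holds for left modules. By Lemma~\ref{lem-dual}, the implication (1)$\Rightarrow$(4) for $M^+$ is the implication (3)$\Rightarrow$(2) for $M$. Trivially, (4) implies (3) and (2) implies (1).
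\end{proof}

We call the modules satisfying these conditions \emph{trivial} and write $\W$ for their class. It contains the flat modules and the FP-injective modules.

\begin{corollary}\label{cor-W}
The class $\W$ is thick, and there are sets $\class{S}$ and $\class{T}$ of modules with $\class{S}^\perp=\W=\lperp{\class{T}}$.
\end{corollary}

\begin{proof}
Thickness follows from condition (1) and the long exact sequence for $\Tor$. Let $F$ and $L$ run through representatives of the finitely presented right and left modules, respectively. We have
$$\Ext^1_R(\Omega^nF,M)\cong\Ext^{n+1}_R(F,M),\qquad\Ext^1_R(M,(\Omega^nL)^+)\cong\Tor^R_{n+1}(M,L)^+.$$
By conditions (4) and (2), we may take $\class{S}=\{\Omega^nF\}$ and $\class{T}=\{(\Omega^nL)^+\}$.
\end{proof}

\begin{proposition}\label{prop-sets}
For every set $\class{X}\subseteq\W$,
$$\bigl(\,\lperp{(\W\cap\class{X}^\perp)},\ \W,\ \class{X}^\perp\,\bigr)$$
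is a Hovey triple whose cotorsion pairs are cogenerated by sets. It therefore defines a cofibrantly generated abelian model structure on $\Mod$.
\end{proposition}

\begin{proof}
Put $\class{R}=\class{X}^\perp$, $\class{A}=\lperp{\class{R}}$ and $\class{Q}=\lperp{(\W\cap\class{R})}$. Since $\W\cap\class{R}=(\class{S}\cup\class{X})^\perp$, Theorem~\ref{thm-ET} shows that $(\class{A},\class{R})$ and $(\class{Q},\W\cap\class{R})$ are complete cotorsion pairs, each cogenerated by a set. It remains to prove $\class{A}=\class{Q}\cap\W$.

Clearly $\class{A}\subseteq\class{Q}$. From $\class{X}\subseteq\lperp{\class{T}}$ we get $\class{T}\subseteq\class{R}$, and so $\class{A}\subseteq\lperp{\class{T}}=\W$. Conversely, let $M\in\class{Q}\cap\W$ and choose $0\to B\to A\to M\to0$ with $A\in\class{A}$ and $B\in\class{R}$. Both $A$ and $M$ are trivial, so $B\in\W\cap\class{R}$. Hence the sequence splits, and $M\in\class{A}$.
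\end{proof}

The following lemma is the main point of the paper.

\begin{lemma}\label{lem-baer}
There is a module $X\in\W$ such that $\W\cap\{X\}^\perp$ is the class of injective modules.
\end{lemma}

\begin{proof}
Let $M=\bigoplus_IR/I$, the sum over all right ideals. As $\W=\class{S}^\perp$, Theorem~\ref{thm-ET} gives an exact sequence $0\to M\to X\to G\to0$ with $X\in\W$ and $G\in\lperp{\W}$. For $W\in\W\cap\{X\}^\perp$, consider the exact sequence
$$\Ext^1_R(X,W)\to\Ext^1_R(M,W)\to\Ext^2_R(G,W)\cong\Ext^1_R(G,\Sigma W).$$
The first group is zero, and so is the last, because $\Sigma W\in\W$. Thus $\Ext^1_R(R/I,W)=0$ for every $I$, and $W$ is injective by Baer's criterion. Conversely, injective modules lie in both $\W$ and $\{X\}^\perp$.
\end{proof}

\begin{theorem}[Gillespie \cite{G10}]\label{thm-main}
Over a Ding-Chen ring $R$, the category $\Mod$ carries the following two cofibrantly generated abelian model structures, both with trivial objects $\W$.
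\begin{enumerate}
\item The \emph{injective model structure}: all modules are cofibrant, the fibrant objects are the Ding injectives, and the trivially fibrant objects are the injectives.
\item The \emph{projective model structure}: all modules are fibrant, the cofibrant objects are the Ding projectives, and the trivially cofibrant objects are the projectives.
\end{enumerate}
If $R$ is left and right Noetherian, they are the model structures of~\cite{hovey}.
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop-sets} to $\class{X}=\{X\}$, with $X$ as in Lemma~\ref{lem-baer}. The trivially fibrant objects are the injectives, so every module is cofibrant. The Hovey triple is thus $(\Mod,\W,\{X\}^\perp)$, and in particular $\{X\}^\perp=\W^\perp$. Ding injective modules lie in $\W^\perp$ by Lemma~\ref{lem-DI}. The converse is Lemma~\ref{lem-splice}(2), since FP-injective modules are trivial.

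(2) Apply Proposition~\ref{prop-sets} to $\class{X}=\varnothing$. The Hovey triple is $(\lperp{\W},\W,\Mod)$, whose trivially cofibrant objects form the class $\lperp{(\Mod)}$ of projectives. Ding projective modules lie in $\lperp{\W}$ by Lemma~\ref{lem-DP}. The converse is Lemma~\ref{lem-splice}(1), since flat modules are trivial.

Over a Noetherian ring, FP-injective dimension equals injective dimension, by Baer's criterion. So $R$ is then Gorenstein and $\W$ is the class of modules of finite injective dimension. For this class, $(\Mod,\W,\W^\perp)$ and $(\lperp{\W},\W,\Mod)$ are the triples of~\cite[Section~8]{hovey}.
\end{proof}

\begin{remark}
The proof gives a test module: $N$ is Ding injective if and only if $\Ext^1_R(X,N)=0$. If $R$ has finite weak dimension, every module is trivial and we can take $X=\bigoplus_IR/I$. The test is then Baer's criterion itself.
\end{remark}

\subsection{The flat model structure}

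This is the only place where we use Theorem~\ref{thm-BEE}. Syzygies of flat modules are flat, so $\Ext^i_R(F,C)=0$ for all $F\in\class{F}$, $C\in\class{C}$ and $i\geq1$. In particular, $\class{C}$ is closed under cosyzygies.

\begin{theorem}[Gillespie \cite{G10}]\label{thm-flat}
Over a Ding-Chen ring $R$, the category $\Mod$ carries a cofibrantly generated abelian model structure with the Gorenstein flat modules as cofibrant objects, $\W$ as trivial objects, and the cotorsion modules as fibrant objects. Its trivially cofibrant objects are the flat modules.
\end{theorem}

\begin{proof}
Choose a set $\class{X}$ with $\class{X}^\perp=\class{C}$. Then $\class{X}\subseteq\lperp{\class{C}}=\class{F}\subseteq\W$. Proposition~\ref{prop-sets} gives a Hovey triple $(\class{Q},\W,\class{C})$ with $\class{Q}=\lperp{(\W\cap\class{C})}$ and $\class{Q}\cap\W=\lperp{\class{C}}=\class{F}$. We have only to identify $\class{Q}$.

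Let $M\in\class{Q}$, and let $Y$ be the exact complex of flat modules given by Lemma~\ref{lem-splice}(1). Let $E$ be an FP-injective left module. Then $E^+$ is flat by Lemma~\ref{lem-dual}, and it is cotorsion because $\Ext^1_R(F,E^+)\cong\Tor^R_1(F,E)^+=0$ for flat $F$. Hence $\Hom_R(Y,E^+)\cong(Y\otimes_RE)^+$ is exact, and so is $Y\otimes_RE$. Thus $M$ is Ding flat, and in particular Gorenstein flat.

Conversely, let $M$ be a cycle module of any exact complex of flat modules, and let $V\in\W\cap\class{C}$. For $W\in\W$ the module $\Omega^nW$ is flat, so
$$\Ext^1_R(W,\Sigma^nV)\cong\Ext^1_R(\Omega^nW,V)=0.$$
Therefore $\Sigma^nV$ lies in $\W\cap\W^\perp$ and is injective by Lemma~\ref{lem-baer}. The complex provides an exact sequence $0\to M\to F^0\to\cdots\to F^{n-1}\to M'\to0$ with each $F^j$ flat (for $n=0$, take $M'=M$). Since $V$ is cotorsion,
$$\Ext^1_R(M,V)\cong\Ext^{n+1}_R(M',V)\cong\Ext^1_R(M',\Sigma^nV)=0.$$
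So $M\in\class{Q}$.
\end{proof}

The same proof shows that the Ding flat modules, the Gorenstein flat modules and the cycles of exact complexes of flat modules form a single class, which recovers~\cite[Theorem~1.1(3)]{G17ding}.

\begin{corollary}
The identity functor is a left Quillen equivalence from the projective model structure to the flat one, and from the flat one to the injective one.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-hovey} the three structures have the same weak equivalences. Their cofibrations are nested, because $\lperp{\W}\subseteq\lperp{(\W\cap\class{C})}\subseteq\Mod$.
\end{proof}

\end{document}
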